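\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{No Dichotomies for Matching Cut Problems with Finitely Many Forbidden Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{No Dichotomies for Matching Cut Problems}
\nolinenumbers
\hideLIPIcs
\newcommand{\NP}{{\sf NP}}
\newcommand{\PP}{{\sf P}}
\newcommand{\HH}{{\cal H}}
\newcommand{\GG}{{\cal G}}
\newcommand{\mmc}{{\sc Maximum Matching Cut}}
\newtheorem{open}{Open Problem}

\begin{document}
\maketitle

\begin{abstract}
A matching cut is an edge cut that is a matching. The problems {\sc Matching Cut}, {\sc Perfect Matching Cut}, {\sc Disconnected Perfect Matching} and \mmc\ have been studied on $H$-free graphs as a first step towards a complexity classification on hereditary graph classes. For \mmc\ this step is complete. We prove that the classification cannot be extended to all finite sets of forbidden induced subgraphs, not even to those of bounded size. We construct one finite set of graphs and forbid, in addition, a single antihole. If $\PP\neq\NP$, then for some choice of the antihole all four problems are \NP-intermediate, and it is undecidable for which choices they are polynomial-time solvable. For other choices, quasi-polynomial time is sufficient and, under the Exponential Time Hypothesis, necessary. In contrast, \mmc\ has a dichotomy for all finite sets that contain a complete graph and a complete bipartite graph.
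\end{abstract}

\section{Introduction}\label{s-intro}

Partition the vertices of a connected graph into two non-empty sets. If no two edges between the sets share an end-vertex, then these edges form a {\it matching cut}, a notion that goes back to Graham~\cite{Gr70}. We consider the following \NP-complete problems, which we call {\it the four problems}. Given a connected graph~$G$,
\begin{itemize}
\item {\sc Matching Cut} asks if $G$ has a matching cut~\cite{Ch84};
\item {\sc Perfect Matching Cut} asks if some perfect matching of $G$ is a matching cut~\cite{HT98};
\item {\sc Disconnected Perfect Matching} asks if some perfect matching of $G$ contains a matching cut~\cite{BP};
\item \mmc\ asks if $G$ has a matching cut of at least a given size~\cite{LPR}.
\end{itemize}

\noindent
For a set of graphs $\HH$, a graph is {\it $\HH$-free} if none of its induced subgraphs is isomorphic to a member of $\HH$. The classes of this form are the {\it hereditary} classes. If $\HH=\{H\}$, we write {\it $H$-free}. As usual, $P_r$ and $C_r$ are the path and cycle on $r$ vertices, and $+$ denotes disjoint union. The {\it antihole} $\overline{C_r}$ is the complement of $C_r$.

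Lucke, Paulusma and Ries proposed to study the four problems on hereditary classes systematically, starting with $|\HH|=1$. They settled this case for one of the problems.

\begin{theorem}[\cite{LPR}]\label{t-lpr}
On $H$-free graphs, \mmc\ is polynomial-time solvable if $H$ is an induced subgraph of $sP_2+P_6$ for some $s\geq 0$, and \NP-hard otherwise.
\end{theorem}

\noindent
There are many partial results for the other three problems. All three are \NP-complete on graphs of arbitrarily large girth~\cite{FLPR,LT22} and on $\{3P_6,2P_7,P_{14}\}$-free graphs~\cite{LL23}. {\sc Matching Cut} is polynomial-time solvable on $P_8$-free graphs~\cite{LMO} and on $\{K_{1,4},K_{1,4}+e\}$-free graphs, where $K_{1,4}+e$ is the star $K_{1,4}$ with one extra edge~\cite{KL16}.

In related settings, classifications are known for {\it every} finite set $\HH$. Call a forest a {\it tripod} if each of its components has at most three leaves. {\sc Independent Set} on $\HH$-free graphs is quasi-polynomial-time solvable if $\HH$ contains a tripod~\cite{GL24}, and \NP-hard otherwise (see~\cite{ABKL}). Many problems have a dichotomy when finitely many graphs are forbidden as subgraphs rather than as induced subgraphs~\cite{JM25}. The theory of boundary classes~\cite{ABKL} is designed to locate the border of tractability among classes with finite~$\HH$. Finally, Lozin and Razgon proved the following result.

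\begin{theorem}[\cite{LR22}]\label{t-lr}
For a finite set $\HH$, the $\HH$-free graphs have bounded treewidth if and only if $\HH$ contains a complete graph, a complete bipartite graph, a tripod and the line graph of a tripod.
\end{theorem}

\subsection{Our Focus}

If $\HH$ may be infinite, one can pad hard instances by subdividing their edges more and more often, so no dichotomy is to be expected. A finite set does not allow this kind of padding. Once it permits sufficiently long subdivisions, it permits subdivisions of some fixed length in graphs of every size. This is the usual source of dichotomies for finite sets, and it suggests the following question.

\medskip
\noindent
{\it Can Theorem~\ref{t-lpr}, or a counterpart for one of the other three problems, be extended to all finite sets $\HH$, or at least to all sets of any given size?}

\subsection{Our Results}

We give a negative answer for all four problems at once. ETH denotes the Exponential Time Hypothesis.

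\begin{theorem}\label{t-main}
There is a finite set of graphs $\HH_0$ such that the classes $\GG_r$ of $(\HH_0\cup\{\overline{C_r}\})$-free graphs have the following properties.
\begin{itemize}
\item[(i)] If $\PP\neq\NP$, then for some $r$, none of the four problems on $\GG_r$ is polynomial-time solvable and none is \NP-hard, even under Turing reductions.
\item[(ii)] From any Turing machine $M$ one can compute an integer $r$ such that the four problems on $\GG_r$ are polynomial-time solvable if $M$ halts on the empty input, and \NP-complete otherwise.
\item[(iii)] For every integer $k\geq 2$ there is an $r$ such that the four problems on $\GG_r$ can be solved in time $2^{O(\log^k n)}$, while none can be solved in time $2^{o(\log^k n)}$ unless ETH fails.
\end{itemize}
\end{theorem}

\noindent
So, if $\PP\neq\NP$, a study that proceeds by increasing $|\HH|$ must break down at a fixed finite step. At that step the dichotomy is false, and no algorithm can recognize the polynomial cases. By~(iii), a quasi-polynomial-time algorithm for such a class need not be a sign of a polynomial-time one.

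Our classes contain dense graphs. For \mmc\ this cannot be avoided, as a short argument based on Theorem~\ref{t-lr} shows.

\begin{theorem}\label{t-sparse}
Let $\HH$ be a finite set that contains a complete graph and a complete bipartite graph. Then \mmc\ on $\HH$-free graphs is
\begin{itemize}
\item polynomial-time solvable if $\HH$ contains a tripod and the line graph of a tripod, and
\item \NP-hard otherwise.
\end{itemize}
\end{theorem}

\noindent
The proof of Theorem~\ref{t-main} has three ingredients.
\begin{itemize}
\item[1.] Our instances consist of a sparse graph, in which long {\it wires} carry truth values, and two dense sets through which the wires run. No matching cut can split a dense set. We may therefore use the non-edges inside one of them to store data.
\item[2.] The vertices that store the data lie on the wires, so deleting data breaks a wire. Each unbroken wire thus carries the full table of a computation, which finitely many forbidden subgraphs can check. The computation forces the wire to be long compared to the number of wires. This is our substitute for padding.
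\item[3.] A wire that runs program number $e$ must contain antiholes of all odd lengths in a long range, except for one length that encodes $e$. Forbidding one antihole then selects the program.
\end{itemize}

\noindent
Checking computations by local rules is a classical technique. Feder and Vardi~\cite{FV98} used it to rule out dichotomies for certain fragments of the logic SNP. Braunfeld~\cite{Br19} used tilings to prove that the joint embedding property is undecidable for $\HH$-free graphs with finite $\HH$. Statement~(i) relies on Ladner's diagonalization~\cite{La75}, and our clause gadget follows Le and Le~\cite{LL23}. We do not know of an earlier result like Theorem~\ref{t-main} for a standard graph problem.

We define $\HH_0$ in Section~\ref{s-class}. Sections~\ref{s-algo} and~\ref{s-hard} contain the upper and lower bounds, and Section~\ref{s-proofs} combines them.

\section{Preliminaries}\label{s-pre}

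All graphs are finite and simple. We write $G[X]$ for the subgraph induced by $X$, and $N[X]$ for the set of vertices that are in $X$ or have a neighbour in $X$. The {\it claw} is $K_{1,3}$.

We describe matching cuts by colourings, as in~\cite{LPR}. A colouring of the vertices with red and blue is {\it valid} if it uses both colours and each vertex has at most one neighbour of the other colour. The matching cuts are exactly the sets of {\it bichromatic} edges of valid colourings. In a valid colouring, every clique of size at least~$3$ is monochromatic, and a vertex with two neighbours of the same colour has that colour.

An instance of {\sc Positive 1-in-3-Sat} is a list of clauses, each a triple of variables. It is {\it satisfiable} if some truth assignment makes exactly one entry of each clause true. We need three known results.

\begin{theorem}[\cite{Sc78,IPZ01}]\label{t-sat}
{\sc Positive 1-in-3-Sat} is \NP-complete. Unless ETH fails, instances with $m$ clauses cannot be solved in time $2^{o(m)}$.
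\end{theorem}

\begin{theorem}[\cite{La75}, in the form proved in {\cite[Section~3.3]{AB09}}]\label{t-ladner}
If $\PP\neq\NP$, then there is a function $h:\mathbb N\to\mathbb N$, computable in time polynomial in its argument and tending to infinity, such that the following language is not in \PP:
$$\mbox{\sc Sat}_h=\{\psi\,0\,1^{\nu^{h(\nu)}} : \psi\in\mbox{\sc Sat},\ \nu=|\psi|\}.$$
\end{theorem}

\begin{theorem}[\cite{LV75,Su74}]\label{t-sumner}
Every connected claw-free graph of even order has a perfect matching.
\end{theorem}

\section{The Forbidden Subgraphs}\label{s-class}

We first define a family of {\it standard graphs}. The set $\HH_0$ will consist of the small graphs that occur in none of them.

\subsection{A Universal Machine}

Fix a standard enumeration $M_1,M_2,\ldots$ of Turing machines. Let $t_e(K)$ be the number of steps of $M_e$ on input $1^K$, with $t_e(K)=\infty$ if it does not halt.

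Over the alphabet $\{1,\langle,*,\rangle\}$, let $\rho_j$ be the word $\langle\,*^{2j+3}\,\rangle$, which has length $2j+5$. For $1\leq e\leq K$, put
$$u(K,e)=1^K\rho_1\cdots\rho_{e-1}\,\rho_{e+1}\cdots\rho_K.$$
Fix a deterministic machine $U$, with a single one-way infinite tape, that accepts exactly the words $u(K,e)$ with $t_e(K)<\infty$. It checks the form of its input and then simulates $M_e$. On such a word it takes at least $t_e(K)$ and at most $(K+t_e(K))^{O(1)}$ steps. We assume that $U$ never moves off its tape and stays in the same configuration once it has accepted.

A triple $(K,e,N)$ is {\it admissible} if $N>|u(K,e)|$ and $U$ accepts $u(K,e)$ in fewer than $N$ steps. Its {\it word} $w_1\cdots w_N$ is $u(K,e)$ followed by blanks. For $1\leq i,j\leq N$, let $T(i,j)$ be the content of cell $j$ in the $i$-th configuration of $U$, together with the state if the head is on that cell. In these configurations the head stays within the first $N$ cells. Hence a fixed {\it local rule} determines $T(i+1,j)$ from $T(i,j-1)$, $T(i,j)$ and $T(i,j+1)$, where non-existent entries are omitted.

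Let $s$ be a number of bits that suffices to encode a letter or blank, an entry of $T$, and three further bits. Put $q=s+12$ and $\ell=8q+26$. These are absolute constants.

\subsection{Standard Graphs}

Let $\varphi$ be an instance of {\sc Positive 1-in-3-Sat} with $m\geq1$ clauses. Let $(K,e,N)$ be admissible with $K\geq 3m$. The {\it standard graph} $\Gamma=\Gamma(\varphi,K,e,N)$ has three kinds of vertices: a set $R$, a set $B$, and the {\it outer} vertices. Its {\it skeleton} is the spanning subgraph formed by the edges with an outer end-vertex.

\medskip
\noindent
{\bf The skeleton.} A {\it segment} is a path $r\,x\,b\,x'$ with $r\in R$, $b\in B$ and $x,x'$ outer. We concatenate segments by joining the last vertex of one to the first vertex of the next. A {\it true block} is a concatenation
$$r_1x_1b_1x_1'\;r_2x_2b_2x_2'\;\cdots\;r_qx_qb_qx_q'$$
of $q$ segments, and a {\it wire} is a concatenation of $N$ true blocks.

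For a variable with $k\geq1$ occurrences in $\varphi$, concatenate $k$ wires and $k$ single segments, in alternation, into a cycle. The vertices $x$ of the single segments are called {\it taps}, and we assign one to each occurrence. Number the wires of all the cycles from $1$ to $3m$.

For each clause, add vertices $c,c'\in R$ and $a_1,a_2,a_3\in B$, and outer vertices $y_i,z_i,z_i'$ for $i=1,2,3$. For each $i$:
\begin{itemize}
\item join $y_i$ to $c$, to $a_i$, and to the tap of the $i$-th entry of the clause;
\item join $z_i$ to $a_i$ and to both vertices $z_j'$ with $j\neq i$;
\item join $z_i'$ to $c'$.
\end{itemize}

\noindent
{\bf The labels.} Let $\beta$ be the $i$-th true block of wire number $a$. Let $\beta'$ be the $j$-th true block of any wire, possibly with $\beta'=\beta$. The {\it label} of the ordered pair $(\beta,\beta')$ is the $s$-bit encoding of
$$\big(w_j,\ [j=1],\ [j=N],\ T(i,j),\ [j\leq a]\big),$$
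where square brackets denote truth values. We write $T(\beta,\beta')$ and $P(\beta,\beta')$ for the last two entries. The first three entries of the label of $(\beta,\beta)$ give the {\it letter} of $\beta$ and say if $\beta$ is {\it first} or {\it last}.

\medskip
\noindent
{\bf The remaining edges.} The set $B$ is a clique, and there are no edges between $R$ and $B$. All pairs of vertices of $R$ are adjacent, with the following exceptions.
\begin{itemize}
\item[N1.] In every true block, $r_1r_2$, $r_2r_3$, $r_3r_4$, $r_4r_6$ and $r_6r_1$ are non-edges. These five vertices form the {\it marker} of the true block.
\item[N2.] For each wire and each factor $\rho_j$ of the word, let $d_1,\ldots,d_{2j+5}$ be the vertices $r_7$ of the true blocks at the positions of $\rho_j$. Then $d_1d_2$, $d_{2j+4}d_{2j+5}$ and all pairs $d_id_{i+2}$ are non-edges. These non-edges form a cycle of length $2j+5$.
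\item[N3.] For $1\leq k\leq s$, the vertex $r_{8+k}$ of $\beta$ is non-adjacent to the vertex $r_8$ of $\beta'$ if the $k$-th bit of the label of $(\beta,\beta')$ is~$1$.
\end{itemize}

\begin{observation}\label{o-basic}
Every standard graph $\Gamma=\Gamma(\varphi,K,e,N)$ has the following properties.
\begin{itemize}
\item[(a)] Outer vertices have degree at most~$3$, and no vertex has more than three outer neighbours.
\item[(b)] Every vertex of $R\cup B$ has at least four neighbours in every true block.
\item[(c)] Each component of the complement of $\Gamma[R]$ is a marker, or a cycle of length $2j+5$ with $j\geq1$ and $j\neq e$, or bipartite. Hence $\Gamma[R\cup B]$ is claw-free, has no independent set of size~$4$, and can be covered by four cliques.
\item[(d)] The vertices of true blocks have degree~$2$ in the skeleton. Every path of the skeleton with at least $\ell$ vertices contains a true block.
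\end{itemize}
\end{observation}

\begin{proof}
Part (a) is immediate. For (b), the five vertices $r_5,r_{q-3},\ldots,r_q$ of a true block are adjacent to all other vertices of $R$, and $B$ is a clique. For (c), note that N1--N3 concern disjoint sets of vertices and that the non-edges of N3 form a bipartite graph. So the complement of $\Gamma[R]$ is triangle-free and $3$-colourable.

For (d), deleting all true blocks from the skeleton leaves components with $26$ vertices. A path that contains no true block meets at most one of these components and at most two true blocks. It therefore has at most $8q+24$ vertices.
\end{proof}

\noindent
In an arbitrary graph, a {\it block} is a sequence of $4q$ vertices that induces, in this order, the same graph as some true block of some standard graph. We keep the names $r_1,x_1,\ldots,x_q'$ for its vertices.

\begin{lemma}\label{l-rigid}
In a standard graph, every block is a true block, with its vertices in the same order.
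\end{lemma}

\begin{proof}
Let $r_1,x_1,\ldots,x'_q$ be a block of $\Gamma$. The vertices $r_i$ and $b_i$ have degree at least~$4$, so they lie in $R\cup B$. The $r_i$ induce a connected graph that is not complete, so they lie in $R$. By Observation~\ref{o-basic}(c), the vertices $r_1,r_2,r_3,r_4,r_6$ form the marker of a true block~$\beta$.

A marker vertex has only two non-neighbours in $R$, both in its marker. Hence all $b_i$ lie in $B$. Each $x_i$ and each $x_i'$ is adjacent to some but not all of the $b_j$, so it is outer. Thus the block is a path of the skeleton.

Its subpath from $r_1$ to $r_6$ has $20$ edges and joins two marker vertices of $\beta$. If this subpath left $\beta$, it would pass through the final vertex of $\beta$, and so it would have at least $4q-21>20$ edges. Hence it lies in $\beta$ and joins the two extreme marker vertices. It cannot run backwards, as the second and the fifth $R$-vertex of $\beta$ would then both be in the marker. As all vertices of $\beta$ have degree~$2$ in the skeleton, the whole block coincides with~$\beta$.
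\end{proof}

\subsection{The Set $\HH_0$}

Let $\HH_0$ be the set of graphs with at most $18\ell$ vertices that are not isomorphic to an induced subgraph of any standard graph. This set is finite.

Let $G$ be $\HH_0$-free. For every set $X$ of at most $18\ell$ vertices, $G[X]$ has an embedding as an induced subgraph in a standard graph. We call such an embedding a {\it view} of $X$. By Lemma~\ref{l-rigid}, a view maps each block inside $X$ to a true block.

We read the label of a pair of blocks of $G$ from the adjacencies in N3, so views preserve labels. In particular, each block has a letter and may be first or last. A block $\beta'$ {\it follows} $\beta$ if the final vertex of $\beta$ is adjacent to the initial vertex of $\beta'$. In a standard graph, this means that $\beta$ and $\beta'$ are consecutive in a wire. A {\it complete wire} of $G$ is a sequence of distinct blocks, each following the previous one, that starts with a first block and ends with a last block.

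For $p\geq 1$, define
$$\kappa_p(n)=\max\{K\leq n : K\leq p \mbox{ or } t_p(K)\leq n\}.$$

\begin{lemma}\label{l-wire}
If an $n$-vertex graph $G\in\GG_{2p+5}$ has a complete wire, then $G$ has at most $\kappa_p(n)$ first blocks.
\end{lemma}

\begin{proof}
Each of the following statements holds in every standard graph, and any violation of it involves at most five blocks. By taking views, we see that they all hold in $G$.
\begin{itemize}
\item[1.] Distinct blocks are disjoint. A first block follows no block, and no block follows a last block.
\item[2.] The letter of a last block is blank. So is the letter of any block that follows a block with a blank letter.
\item[3.] If $\beta$ is first, then $T(\beta,\beta')$ is the letter of $\beta'$, together with the initial state if $\beta'$ is first.
\item[4.] If $\beta^+$ follows $\beta$, then $T(\beta^+,\beta')$ is given by the local rule, applied to the entries $T(\beta,\cdot)$ at a predecessor of $\beta'$, at $\beta'$, and at a successor of $\beta'$. The predecessor is omitted if $\beta'$ is first, and the successor is omitted if $\beta'$ is last.
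\item[5.] If $\beta$ is last, then any state that appears in $T(\beta,\beta')$ is accepting.
\item[6.] Let $\beta$ be first. Then $P(\beta,\beta')=1$ if $\beta'$ is first, and $P(\beta,\beta')=0$ if $\beta'$ is last. Say that $\beta$ {\it points to} $\beta'$ if $P(\beta,\beta')=1$ and $P(\beta,\beta'')=0$ for a block $\beta''$ that follows $\beta'$. In that case $\beta'$ has letter~$1$, and no other first block points to~$\beta'$.
\item[7.] The vertices $r_7$ of two blocks are non-adjacent if the blocks are consecutive and the earlier one has letter $\langle$ or the later one has letter $\rangle$. The same holds if they are the outer two of three consecutive blocks whose middle block has letter $*$. The vertex $r_7$ of a block is non-adjacent to the vertices $r_7$ of at most two other blocks.
\end{itemize}

\noindent
Let $\beta_1,\ldots,\beta_N$ be a complete wire. By~1, we have $N\leq n$, only $\beta_1$ is first, and only $\beta_N$ is last. By~2, the letters of the wire spell a word $u$ followed by at least one blank. By 3, 4 and induction on $i$, the entries $T(\beta_i,\beta_1),\ldots,T(\beta_i,\beta_N)$ describe the $i$-th configuration of $U$ on input $u$. By~5, $U$ accepts $u$ in fewer than $N$ steps. Hence $u=u(K,e)$ for some $K\leq n$ and $e\leq K$ with $t_e(K)\leq n$.

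By 6, every first block of $G$ points to one of the $K$ blocks of this wire that have letter~$1$, and different first blocks point to different blocks. So $G$ has at most $K$ first blocks.

Suppose that $K>p$ and $e\neq p$. Then $\rho_p$ is a factor of $u$. By~7, the vertices $r_7$ of the corresponding blocks induce $\overline{C_{2p+5}}$, a contradiction. Hence $K\leq p$ or $e=p$, and in both cases $K\leq\kappa_p(n)$.
\end{proof}

\section{Algorithmic Results}\label{s-algo}

A graph in $\GG_{2p+5}$ need not be an induced subgraph of a standard graph, as it only resembles one locally. We show that it nevertheless has the structure that we need.

Call a vertex of $G$ {\it heavy} if it has degree at least~$4$, and {\it light} otherwise. Let $W$ be the set of heavy vertices. Let $S$ be the graph obtained from $G$ by deleting all edges inside $W$. A {\it branch vertex} is a vertex of degree at least~$3$ in $S$.

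\begin{lemma}\label{l-structure}
For every $n$-vertex graph $G\in\GG_{2p+5}$, the following holds.
\begin{itemize}
\item[(i)] $G[W]$ is claw-free and has no independent set of size~$4$.
\item[(ii)] $S$ has maximum degree at most~$19$.
\item[(iii)] Each component of $S$ has $O(\kappa_p(n))$ branch vertices.
\end{itemize}
\end{lemma}

\begin{proof}
Take a view of any four heavy vertices and four neighbours of each. By Observation~\ref{o-basic}(a), it maps the four heavy vertices into $R\cup B$. Now (i) follows from Observation~\ref{o-basic}(c).

A clique of a standard graph that contains the image of a light vertex contains at most four images in total. As $R\cup B$ is covered by four cliques, we obtain:

\smallskip
\noindent
$(\dagger)$\quad {\it A view maps at most $16$ light vertices into $R\cup B$.}

\smallskip
\noindent
Suppose that a vertex has $20$ neighbours in $S$. Then it is heavy and these neighbours are light. By $(\dagger)$, a view of these $21$ vertices yields a vertex with four outer neighbours. This contradicts Observation~\ref{o-basic}(a) and proves~(ii). For (iii) we need two claims.

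\begin{claim}\label{c-long}
Every path of $S$ with at least $17\ell+16$ vertices contains a block.
\end{claim}

\begin{claimproof}
Take a view of $17\ell+16$ consecutive vertices of the path, and delete the light vertices that it maps into $R\cup B$. By $(\dagger)$, a subpath with at least $\ell$ vertices remains. Every edge of $S$ has a light end-vertex, so this subpath is mapped to a path of the skeleton. Now apply Observation~\ref{o-basic}(d).
\end{claimproof}

\begin{claim}\label{c-complete}
Vertices of blocks have degree at most~$2$ in $S$. If a path of $S$ joins two branch vertices and contains a block as a subpath, then it contains a complete wire.
\end{claim}

\begin{claimproof}
Consider a view of a set that contains a block $\beta$. By Observation~\ref{o-basic}(b), it maps all light vertices of the set to outer vertices. Hence it maps edges of $S$ to edges of the skeleton. So a vertex that such a view maps into a true block has at most two $S$-neighbours in the set. Applying this to $\beta$ together with three $S$-neighbours of one of its vertices proves the first statement.

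Let $Q$ be a path of $S$ between branch vertices that contains a block $\beta$. Orient $Q$ in the direction of $\beta$, and suppose that $\beta$ is not last. Let $X$ consist of the $4q$ vertices of $Q$ after $\beta$, or of all vertices after $\beta$ if there are fewer. If $X$ contains the end of $Q$, choose three $S$-neighbours of that end. Take a view of $\beta$, $X$ and these neighbours.

The image of $\beta$ is followed by a true block, and by Observation~\ref{o-basic}(d) the set $X$ is mapped, in order, onto an initial part of that true block. Hence $X$ does not contain the end of $Q$. So $X$ has $4q$ vertices and is a block that follows $\beta$.

In the same way, if $\beta$ is not first, then $Q$ contains a block that $\beta$ follows. Repeating both steps, we find a complete wire in $Q$.
\end{claimproof}

\noindent
If $G$ has a complete wire, let $Z$ consist of one vertex from each first block. Otherwise let $Z=\emptyset$. By Lemma~\ref{l-wire}, we have $|Z|\leq\kappa_p(n)$.

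By the two claims, every path of $S-Z$ between branch vertices has fewer than $17\ell+16$ vertices. Together with (ii), this bounds the number of branch vertices in a component of $S-Z$ by a constant. The vertices of $Z$ have degree at most~$2$ in $S$, so each component of $S$ splits into at most $|Z|+1$ components of $S-Z$. This proves~(iii).
\end{proof}

\begin{theorem}\label{t-algo}
On $\GG_{2p+5}$, each of the four problems can be solved
\begin{itemize}
\item in time $2^{O(\kappa_p(n))}n^{O(1)}$, and
\item in polynomial time with queries of length $(\kappa_p(n)\log n)^{O(1)}$ to a {\sc Sat} oracle.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G\in\GG_{2p+5}$ be connected, and put $\kappa=\kappa_p(n)$. For three of the problems, it suffices to maximize the number of bichromatic edges over all valid colourings. In particular, $G$ has a perfect matching cut if and only if the maximum is $n/2$.

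Let $I$ be a maximal independent set of $G[W]$. It dominates $G[W]$, and $|I|\leq3$ by Lemma~\ref{l-structure}(i). The restriction of a valid colouring to $W$ is determined by the colours of $I$ and by the at most one neighbour of the other colour of each vertex of $I$; compare the algorithm for bounded domination number in~\cite{LPR}. We branch over these $O(n^3)$ colourings of $W$. We also branch over the choice of one red and one blue vertex of $G$.

For {\sc Disconnected Perfect Matching} we branch further. Suppose that a perfect matching $F$ contains all bichromatic edges. Let $A$ be the set of vertices covered by the monochromatic edges of $F$ that lie inside $W$. Then $G[A]$ has at most three components, all of even order. Each component has a connected dominating set of size at most~$5$. To find one, start with any vertex and repeatedly add a vertex at distance~$2$ from the current set, together with a vertex in between. The first vertex and the added distant vertices are independent, so this happens at most twice.

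We therefore branch over all choices of $j\leq 3$ disjoint connected sets $D_1,\ldots,D_j\subseteq W$, each of size at most~$5$. In each branch we look for
\begin{itemize}
\item a valid colouring,
\item a matching $F'$ that consists of all bichromatic edges and some edges of $S$, and
\item a partition of the vertices not covered by $F'$ into sets $A_1,\ldots,A_j$ of even size with $D_i\subseteq A_i\subseteq N[D_i]\cap W$.
\end{itemize}
If $F$ exists, then these objects exist in some branch. Conversely, suppose that they exist. Each $G[A_i]$ is connected and claw-free, so $F'$ extends to a perfect matching by Theorem~\ref{t-sumner}.

We now have polynomially many branches, and in each of them the bichromatic edges inside $W$ are known. Give each vertex a {\it state} that records its colour and the colours of its neighbours in $S$. For {\sc Disconnected Perfect Matching}, the state also records which incident edge of $S$ is in $F'$, if any, and which set $A_i$ contains the vertex, if any. By Lemma~\ref{l-structure}(ii), each vertex has a constant number of possible states.

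Apart from the parities of the sets $A_i$, every requirement concerns the state of one vertex or the states of the two ends of an edge of $S$. The number of bichromatic edges is a sum of contributions of single vertices. It thus suffices to find, for each component of $S$ and each of the at most eight parity vectors, the largest feasible contribution of that component. These values can be combined by dynamic programming.

Components that are paths or cycles are also handled by dynamic programming. By Lemma~\ref{l-structure}, any other component consists of $O(\kappa)$ branch vertices and $O(\kappa)$ paths or cycles that meet only in branch vertices. For each of these paths and cycles, we compute in polynomial time a table of constant size. It gives the largest contribution for each parity vector and each choice of states for the at most two branch vertices involved.

What remains is to choose the states of $O(\kappa)$ branch vertices and the parity vectors of $O(\kappa)$ tables. Trying all choices takes time $2^{O(\kappa)}n^{O(1)}$. Alternatively, the question whether a given value can be reached is an instance of length $O(\kappa\log n)$ of a fixed problem in \NP. It can therefore be decided by one {\sc Sat} query of length $(\kappa\log n)^{O(1)}$.
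\end{proof}

\section{Hardness Results}\label{s-hard}

One reduction serves for all four problems.

\begin{theorem}\label{t-hard}
Fix $p\geq1$. Let $\varphi$ be an instance of {\sc Positive 1-in-3-Sat} with $m\geq 1$ clauses, and let $K\geq\max\{3m,p\}$ with $t_p(K)<\infty$. In time $(K+t_p(K))^{O(1)}$ we can construct a connected graph $\Gamma\in\GG_{2p+5}$ such that
\begin{itemize}
\item if $\varphi$ is satisfiable, then $\Gamma$ has a perfect matching cut, and
\item if $\varphi$ is not satisfiable, then $\Gamma$ has no matching cut.
\end{itemize}
\end{theorem}

\begin{proof}
Run $U$ on $u(K,p)$ to find the least $N$ such that $(K,p,N)$ is admissible, and let $\Gamma=\Gamma(\varphi,K,p,N)$. This takes the stated time. The graph $\Gamma$ is connected, and it is $\HH_0$-free by definition.

An induced $\overline{C_{2p+5}}$ is connected and has minimum degree at least~$4$, so it would lie inside $R$ or inside $B$. The set $B$ is a clique, and Observation~\ref{o-basic}(c) excludes $R$. Hence $\Gamma\in\GG_{2p+5}$.

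First suppose that $\Gamma$ has a valid colouring. The clique $B$ is monochromatic. So is the clique $\{r_5,r_{q-3},\ldots,r_q\}$ of any true block. All other vertices of $R$ are adjacent to this whole clique, so $R$ is monochromatic, say red.

Assume that $B$ is red as well. The outer vertices on the variable cycles and the vertices $y_i$ have two neighbours in $R\cup B$, so they are red. In a clause gadget, the vertices $z_i$ and $z_i'$ form a $6$-cycle, and each of them has a neighbour in $R\cup B$. If one of them is blue, then so are its two neighbours on the $6$-cycle, and hence all six. But then $c'$ has three blue neighbours. So all vertices are red, a contradiction. Therefore $B$ is blue.

On a variable cycle, each outer vertex has one red and one blue neighbour, so exactly one of its two cycle edges is bichromatic. Half of the vertices of the cycle are outer. Hence the bichromatic edges form one of the two perfect matchings of the cycle, and all its taps have the same colour. Set the variable to true if this colour is blue.

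Consider a clause. Each $y_i$ is adjacent to the red vertex $c$ and the blue vertex $a_i$, so it has the colour of its tap. As $c$ is red, at most one $y_i$ is blue. Suppose that all three are red. Then every $z_i$ is blue, because $a_i$ already has a red neighbour. Hence every $z_j'$ is blue, and $c'$ has three blue neighbours. So exactly one $y_i$ is blue, and $\varphi$ is satisfied.

Now suppose that $\varphi$ is satisfiable, and fix a satisfying assignment. Colour $R$ red and $B$ blue. On the cycle of a true variable, colour the vertex $x$ of every segment blue and the vertex $x'$ red. For a false variable, do the opposite. In a clause whose true entry is, say, the first one, colour $y_1,z_2,z_3,z_1'$ blue and $y_2,y_3,z_1,z_2',z_3'$ red.

Each $y_i$ has the colour of its tap. The bichromatic edges on each variable cycle form a perfect matching of that cycle. The bichromatic edges of the clause gadget are
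$$cy_1,\quad a_2y_2,\quad a_3y_3,\quad a_1z_1,\quad z_2z_3',\quad z_3z_2',\quad c'z_1',$$
and they cover each of its $14$ vertices once. So we obtain a perfect matching cut.
\end{proof}

\section{Proofs of the Classification Results}\label{s-proofs}

We now combine Theorems~\ref{t-algo} and~\ref{t-hard} for suitable machines $M_p$. In each case $r=2p+5$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
{\bf (i)} Assume that $\PP\neq\NP$, and let $h$ be as in Theorem~\ref{t-ladner}. Fix a polynomial-time reduction from {\sc Sat} to {\sc Positive 1-in-3-Sat}. Choose an integer $a$ such that it maps formulas of length $\nu\geq2$ to instances with at most $\nu^a/3$ clauses. Let $M_p$ be a machine that, on input $1^K$, computes $\nu=\lfloor K^{1/a}\rfloor$ and counts to $\nu^{h(\nu)}$. Then
$$\nu^{h(\nu)}\leq t_p(K)\leq \big(K+\nu^{h(\nu)}\big)^{O(1)}.$$

For a formula of length $\nu>p$, apply the reduction and then Theorem~\ref{t-hard} with $K=\nu^a$. This takes time polynomial in the length of the padded formula. So $\mbox{\sc Sat}_h$ reduces in polynomial time to each of the four problems on $\GG_r$, and none of them is polynomial-time solvable.

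As $h$ tends to infinity, we have $\kappa_p(n)=n^{o(1)}$. Suppose that one of the four problems on $\GG_r$ is \NP-hard under Turing reductions. By Theorem~\ref{t-algo}, there is then a constant $b$ such that, for large $\nu$, we can decide {\sc Sat} on formulas of length at most $\nu$ in time $\nu^b$, using {\sc Sat} queries of length at most $\sqrt{\nu}$. Answer these queries recursively. The total running time $f$ satisfies $f(\nu)\leq 2\nu^b f(\sqrt\nu)$, so $f(\nu)=O(\nu^{2b}\log\nu)$. This contradicts $\PP\neq\NP$.

\medskip
\noindent
{\bf (ii)} Given $M$, compute the index $p$ of the following machine. On input $1^K$, it simulates $K$ steps of $M$ on the empty input. It runs forever if $M$ halts within these steps, and it halts otherwise.

If $M$ halts, then $t_p(K)=\infty$ for all large $K$. So $\kappa_p$ is bounded, and Theorem~\ref{t-algo} gives polynomial-time algorithms. If $M$ does not halt, then $t_p$ is bounded by a polynomial, and Theorem~\ref{t-hard} gives a polynomial-time reduction from {\sc Positive 1-in-3-Sat}.

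\medskip
\noindent
{\bf (iii)} Let $M_p$ be a machine with $t_p(K)=2^{\Theta(K^{1/k})}$. Then $\kappa_p(n)=O(\log^k n)$, so the upper bound follows from Theorem~\ref{t-algo}. With $K=\max\{3m,p\}$, Theorem~\ref{t-hard} turns an instance with $m$ clauses into a graph in time $2^{O(m^{1/k})}$. An algorithm with running time $2^{o(\log^k n)}$ would thus solve {\sc Positive 1-in-3-Sat} in time $2^{o(m)}$. By Theorem~\ref{t-sat}, ETH would fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sparse}]
If $\HH$ contains a tripod and the line graph of a tripod, then the $\HH$-free graphs have bounded treewidth by Theorem~\ref{t-lr}. The problem is a linear optimization problem expressible in monadic second-order logic, so it is polynomial-time solvable~\cite{ALS91}. For the other cases, let $k$ be the largest order of a graph in $\HH$.

Suppose that $\HH$ contains no tripod. {\sc Perfect Matching Cut} is \NP-complete on cubic graphs~\cite{BCD23}. As in~\cite{LT22}, subdivide each edge of a cubic graph $4k$ times. In a perfect matching cut, cut and non-cut edges alternate along each new path. So either both end-edges of the path are cut and its ends differ in colour, or neither is cut and its ends agree in colour. Hence subdividing does not change the answer. All induced subgraphs of the new graph with at most $k$ vertices are tripods, so the new graph is $\HH$-free.

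Suppose that $\HH$ contains no line graph of a tripod. We adapt a reduction from~\cite{LPR}. Let $G$ be a connected graph with $m\geq 1$ edges and maximum degree at most~$3$. Replace each vertex by a triangle. Replace each edge by a path with $4k+1$ edges between the two triangles, such that different paths are disjoint. All induced subgraphs of the new graph with at most $k$ vertices are line graphs of tripods, so it is $\HH$-free.

In a valid colouring the triangles are monochromatic. The largest possible number of bichromatic edges on a path is $2k+1$ if its ends differ in colour, and $2k$ otherwise. Hence a largest matching cut has $2km$ more edges than a maximum cut of $G$. Computing the size of the latter is \NP-hard~\cite{Ya78}.
\end{proof}

\section{Conclusions}\label{s-con}

We showed that, unless $\PP=\NP$, none of the four matching cut problems has a complexity dichotomy for classes defined by a bounded number of forbidden induced subgraphs, once the bound is large enough. The polynomial cases cannot be recognized either. Our set $\HH_0$ is very large, and Theorem~\ref{t-main} says nothing about the remaining cases with one forbidden graph. In view of Theorem~\ref{t-lpr}, we ask where the breakdown occurs.

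\begin{open}
Determine the least $c$ such that \mmc\ has no dichotomy for sets $\HH$ of size $c$. Is there a dichotomy for $c=2$?
\end{open}

\noindent
Our construction stores its data in sets of small independence number, which contain large cliques. Theorem~\ref{t-sparse} excludes both large cliques and large complete bipartite graphs.

\begin{open}
Does \mmc\ have a dichotomy for all finite sets $\HH$ that contain a complete graph?
\end{open}

\noindent
The structural part of our proof, Lemmas~\ref{l-rigid}--\ref{l-structure}, does not involve matching cuts. The algorithm does, as it relies on the fact that the stored data has little influence on solutions.

\begin{open}
Is there an analogue of Theorem~\ref{t-main} for {\sc Colouring} or {\sc Dominating Set}?
\end{open}

\end{document}
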